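\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ws}{W_\sigma^{2,\infty}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}[corollary]{Lemma}
\newtheorem*{CR}{Theorem (Crandall-Rabinowitz)}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{A short proof of the bifurcation of solitonic vortices in a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aftalion, Gravejat and Sandier proved that stationary solutions of the Gross-Pitaevskii equation with $k$ vortices branch off the black soliton when the width of a strip crosses $\sqrt2\pi k$. We give a short proof of their theorem, including local uniqueness and the energy expansion. We write the unknown as an explicit profile, which carries the phase at infinity, plus an exponentially decaying remainder. In these coordinates the linearized operator is a compact perturbation of an explicit isomorphism, and one application of the Crandall-Rabinowitz theorem gives all the solutions near the soliton. The direction of the bifurcation is read from a sum of squares.
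\end{abstract}

\section{Introduction}

This paper concerns the stationary Gross-Pitaevskii equation
\begin{equation}
\label{eq:GP}
\tag{GP}
\Delta\Psi+\big(1-|\Psi|^2\big)\Psi=0
\end{equation}
for a complex-valued function on the strip $\R\times(0,d)$, with the Neumann conditions
\begin{equation}
\label{eq:Neumann}
\partial_y\Psi(x,0)=\partial_y\Psi(x,d)=0.
\end{equation}
The black soliton
$$
S_0(x)=\tanh\Big(\frac{x}{\sqrt2}\Big)
$$
is a solution for every width $d$. Aftalion and Sandier~\cite{AS} showed that, under suitable symmetry constraints, it minimizes the energy in narrow strips. In wide strips the minimizer is instead a solitonic vortex: it has an isolated zero, yet converges exponentially at both ends of the strip, as the soliton does.

Aftalion, Gravejat and Sandier~\cite{AGS} then proved that a branch of solutions with $k$ vortices leaves the soliton at each of the widths $\sqrt2\pi k$, and that there is no other solution nearby. Our purpose is to give a short and self-contained proof of this theorem.

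\subsection{Physical motivation}

A dark soliton can be created in an elongated condensate by imprinting a phase jump on one half of the cloud. If the transverse confinement is weak, the soliton bends and breaks into vortices. Brand and Reinhardt~\cite{BR} related the unstable modes numerically to configurations of one, two or three vortices, and solitonic vortices were later observed in Bose and Fermi gases~\cite{Don,Ku}. The transverse linear instability of dark solitons was proved by Rousset and Tzvetkov~\cite{RT}.

Two recent works continue the analysis in~\cite{AGS}. Aftalion and Nguyen~\cite{AN} construct the solutions with $k$ vortices for all widths above the critical one, as minimizers in classes with additional symmetries. The theorem below is of a different nature, since it classifies all the solutions near the soliton, without these additional symmetries. Gravejat and Parmeshwar~\cite{GP} extend the bifurcation to travelling waves of non-zero speed. They keep the scheme of~\cite{AGS} and simplify one of its steps by means of hydrodynamical variables. This relies on the fact that a moving soliton, unlike $S_0$, does not vanish.

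\subsection{Main result}

Phase imprinting is modelled by the symmetry
\begin{equation}
\label{eq:sym}
\psi(-x,y)=-\overline{\psi(x,y)},
\end{equation}
which says that $\Re\psi$ is odd and $\Im\psi$ is even in $x$. We denote by $\cX$ the set of functions which satisfy~\eqref{eq:sym} and have finite energy
$$
E(\psi)=\int_{\R\times(0,d)}\Big(\frac12|\nabla\psi|^2+\frac14\big(1-|\psi|^2\big)^2\Big).
$$
For $\sigma>0$, the space $\Ws$ is defined by the norm
$$
\|\psi\|_{\Ws}=\|\psi\|_{L^\infty}+\big\|e^{\sigma|x|}\nabla\psi\big\|_{L^\infty}+\big\|e^{\sigma|x|}D^2\psi\big\|_{L^\infty}.
$$
We also set
$$
d_k=\sqrt2\pi k,\qquad\chi_0(x)=\frac1{\cosh(x/\sqrt2)}.
$$
As in~\cite{AGS}, smoothness with respect to $d$ is understood after the strip has been rescaled in $y$ to a fixed width.

\begin{theorem}
\label{thm:main}
There is a universal number $\Lambda>0$ with the following property. Given $k\geq1$ and $0<\sigma<1/(\sqrt2k)$, there exist $\ell_k,r_k>0$ and a smooth branch $d\mapsto\Psi_{k,d}$, from $(d_k,d_k+\ell_k)$ to $\cX\cap\Ws$, of solutions to~\eqref{eq:GP}--\eqref{eq:Neumann} such that:

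\noindent$(i)$ For $|d-d_k|<\ell_k$, the solutions $\psi\in\cX\cap\Ws$ with $\|\psi-S_0\|_{\Ws}<r_k$ are $S_0$ alone if $d\leq d_k$, and exactly $S_0$, $\Psi_{k,d}$ and $\overline{\Psi_{k,d}}$ if $d>d_k$.

\noindent$(ii)$ As $d\searrow d_k$, we have in $\Ws$, and therefore in $W^{2,\infty}$,
$$
\Psi_{k,d}(x,y)=S_0(x)+i\Lambda\sqrt{\frac{d-d_k}{d_k}}\,\chi_0(x)\cos\Big(\frac{\pi ky}{d}\Big)+\cO(d-d_k).
$$

\noindent$(iii)$ With $\cE=\Lambda^2/(2\sqrt2)$, the energies on the strip of width $d$ satisfy
$$
E(\Psi_{k,d})=E(S_0)-\frac{(d-d_k)^2}{d_k}\,\cE+\cO\big((d-d_k)^3\big).
$$
\end{theorem}

The vortex structure follows, by the same kind of argument as in~\cite{AGS}.

\begin{corollary}
\label{cor:main}
For $d>d_k$ close enough to $d_k$, the function $\Psi_{k,d}$ is the extension of $\Psi_{1,d/k}$ which is even and $2d/k$-periodic in $y$. Its zeros are the points $(0,(2j+1)d/(2k))$ for $0\leq j<k$, with degrees $(-1)^{j+1}$.
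\end{corollary}

\begin{remarks}
\begin{enumerate}
\item Theorem~\ref{thm:main} is~\cite[Theorem 1]{AGS}, with three small additions: the explicit range of $\sigma$, the relation between $\cE$ and $\Lambda$, and the exponent $3$ in place of $5/2$ in $(iii)$. We use no result from~\cite{AGS,AN,GP}.

\item The difficulty is that the phase at infinity is free. Because of this, $0$ lies in the essential spectrum of the linearized operator, which is not Fredholm from $H^2$ to $L^2$. In~\cite{AGS}, the mean of the unknown in $y$ is obtained by a local minimization, followed by decay and Lipschitz estimates. The other modes are inverted in three separate regimes, and the pieces are coupled by a fixed point argument. Here a single real unknown, $b$ in~\eqref{eq:ansatz}, accounts for the phase. The mean then requires only two integrations, and the only operators that we invert by hand have constant coefficients.

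\item Combining exponential weights with an explicit far-field parameter is a known device in pattern formation; see~\cite{LS}, and~\cite{GS} for a related bifurcation argument. Profiles with rotated limits also appear in~\cite[Section 5.2]{AGS}, where they serve to set up the fixed point once the two partial inversions have been carried out. Our observation is that starting from such coordinates makes these inversions unnecessary. We also use two classical tools: the Darboux transformation~\cite{Crum}, and the substitution $u=S_0\rho$, which appears in~\cite{AGS,AN} as well.

\item The value of $\Lambda$ is given by~\eqref{eq:omega} and~\eqref{eq:d}. Our formulae for $\Lambda$ and $\cE$ differ from those in~\cite[Section 6]{AGS} (arXiv version), where in particular the quartic term of the reduced equation carries an additional factor $2$. This has no effect on the statement of the theorem.
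\end{enumerate}
\end{remarks}

\section{Sketch of the proofs}

We state three lemmas and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main} from them. The lemmas and the energy expansion are proved in Sections~\ref{sec:coord} to~\ref{sec:second}.

\subsection{Construction of the solutions}

Fix $k\geq1$ and $0<\sigma<\kappa:=\pi/d_k=1/(\sqrt2k)$. Constants may depend on $k$ and $\sigma$. The change of variable $y\mapsto d_ky/d$ maps the strip onto $\Omega=\R\times(0,d_k)$ and turns~\eqref{eq:GP} into
\begin{equation}
\label{eq:mu}
-\partial_x^2\psi-\mu\,\partial_y^2\psi-\big(1-|\psi|^2\big)\psi=0,\qquad\mu=\frac{d_k^2}{d^2}.
\end{equation}
For $d$ near $d_k$, it changes the $\Ws$-norm by a bounded factor. We write
$$
\langle f\rangle=\frac1{d_k}\int_\Omega f,\qquad\varphi(x,y)=\chi_0(x)\cos\Big(\frac y{\sqrt2}\Big),
$$
so that $\langle\varphi^2\rangle=\sqrt2$. We use freely the identities
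$$
1-S_0^2=\chi_0^2=\sqrt2S_0',\qquad S_0''=-\chi_0^2S_0,\qquad\chi_0'=-\frac{S_0\chi_0}{\sqrt2},\qquad\chi_0''=\frac{\chi_0}2-\chi_0^3.
$$

We work with absolutely convergent cosine series, which spares us any elliptic regularity theory. Set $|h|_\sigma=\sup_xe^{\sigma|x|}|h(x)|$. For $f(x,y)=\sum_{n\geq0}f_n(x)\cos(n\kappa y)$, let
$$
\|f\|_{A^0}=\sum_{n\geq0}|f_n|_\sigma,\qquad\|f\|_{A^2}=\sum_{n\geq0}\Big(|f_n''|_\sigma+(1+n)|f_n'|_\sigma+(1+n)^2|f_n|_\sigma\Big).
$$
For $j=0,2$, we denote by $A^j$ the real Banach space of the series with coefficients in $C^j(\R,\C)$ which have finite $A^j$-norm and satisfy~\eqref{eq:sym}. The elements of $A^2$ are of class $C^2$ on $\R^2$ and satisfy the Neumann conditions on $\partial\Omega$. The space $A^2$ embeds in $\Ws$, and $\partial_x^2$, $\partial_y^2$ are bounded from $A^2$ to $A^0$. Whether or not~\eqref{eq:sym} holds, the product formula for cosines gives
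\begin{equation}
\label{eq:algebra}
\|fg\|_{A^0}\leq\|f\|_{A^0}\|g\|_{A^0},\qquad\|hf\|_{A^0}\leq\|h\|_{L^\infty}\|f\|_{A^0}\quad\text{for }h=h(x).
\end{equation}

We look for solutions of the form
\begin{equation}
\label{eq:ansatz}
\psi=P_b+w,\qquad P_b=\sqrt{1-b^2}\,S_0+ib,\qquad(b,w)\in(-1,1)\times A^2.
\end{equation}
The limits of $P_b$ at $\pm\infty$ have modulus one, and
$$
\eta:=1-|\psi|^2=(1-b^2)\chi_0^2-2\Re\big(\overline{P_b}\,w\big)-|w|^2
$$
has finite $A^0$-norm. Hence $\psi$ lies in $\cX\cap\Ws$. Moreover, $\psi\in\Ws$ and $\nabla\psi,\eta\in L^2$ depend smoothly on $(b,w)$. The left-hand side of~\eqref{eq:mu} becomes
$$
F(\mu,b,w)=-\partial_x^2w-\mu\,\partial_y^2w+N(b,w),\qquad N(b,w)=\sqrt{1-b^2}\,\chi_0^2S_0-\eta\,(P_b+w).
$$
The expression $N$ is a polynomial in $b$, $\sqrt{1-b^2}$, $S_0$, $\chi_0^2$, $w$ and $\bar w$, and each of its terms contains one of the decaying factors $\chi_0^2$, $w$, $\bar w$. It also satisfies~\eqref{eq:sym}. By~\eqref{eq:algebra}, $N$ is smooth from $(-1,1)\times A^0$ to $A^0$. Thus $F$ is smooth from $\R\times(-1,1)\times A^2$ to $A^0$, and $F(\mu,0,0)=0$.

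The first lemma says that these coordinates miss no solution near the soliton.

\begin{lemma}
\label{lem:coord}
There exist $r_0,C>0$ such that the following holds for $1/2\leq\mu\leq2$. If $\psi\in\cX\cap\Ws$ solves~\eqref{eq:mu} with Neumann conditions and $r:=\|\psi-S_0\|_{\Ws}\leq r_0$, then $\psi$ is of the form~\eqref{eq:ansatz}, with $|b|+\|w\|_{A^2}\leq Cr$.
\end{lemma}

Since $\partial_bP_b=i$ at $b=0$, the differential $L$ of $F(1,\cdot,\cdot)$ at the origin is given, for real-valued $u$ and $v$, by
$$
L(b,u+iv)=L^+u+iL^-(b+v),\qquad L^-=-\Delta-\chi_0^2,\qquad L^+=L^-+2S_0^2.
$$
Note that $L^-S_0=L^-\varphi=0$.

\begin{lemma}
\label{lem:linear}
The kernel of $L:\R\times A^2\to A^0$ is spanned by $(0,i\varphi)$, and its range is $\{f\in A^0:\langle\varphi\Im f\rangle=0\}$.
\end{lemma}

In particular, there is a unique real-valued $U\in A^2$ such that
\begin{equation}
\label{eq:U}
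L^+U=-S_0\varphi^2.
\end{equation}
It determines the direction of the bifurcation through the number
\begin{equation}
\label{eq:omega}
\omega=\big\langle(\varphi^2+2S_0U)\,\varphi^2\big\rangle.
\end{equation}

\begin{lemma}
\label{lem:omega}
The number $\omega$ is positive and independent of $k$ and $\sigma$.
\end{lemma}

We now recall the theorem on bifurcation from a simple eigenvalue~\cite[Theorem 1.7]{CR}. The curve in it comes from the implicit function theorem applied to $F(\mu,s(z_0+\zeta))/s$, with $\Pi(\zeta)=0$, so that it is smooth when $F$ is smooth.

\begin{CR}
Let $Z$ and $Y$ be real Banach spaces, and let $F$ be a smooth map from a neighbourhood of $(1,0)\in\R\times Z$ to $Y$, with $F(\mu,0)=0$. Assume that the kernel of $L=D_zF(1,0)$ is spanned by $z_0\neq0$, and that its range has codimension one and does not contain $\partial_\mu D_zF(1,0)z_0$. Let $\Pi$ be a continuous linear form on $Z$ with $\Pi(z_0)=1$. Then, in a neighbourhood of $(1,0)$, the zero set of $F$ is the union of the line $z=0$ and of a smooth curve $(\mu(s),z(s))$, $|s|<s_0$, such that
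$$
\mu(0)=1,\qquad z(s)=sz_0+\cO(s^2),\qquad\Pi(z(s))=s.
$$
\end{CR}

We apply it with $z=(b,w)$, $z_0=(0,i\varphi)$ and $\Pi(b,w)=\langle\varphi\Im w\rangle/\sqrt2$. The assumptions follow from Lemma~\ref{lem:linear}, because
$$
\partial_\mu D_zF(1,0)z_0=-i\,\partial_y^2\varphi=\frac i2\varphi
$$
is not in the range of $L$. We obtain solutions $\psi_s=P_{b(s)}+w(s)$ of~\eqref{eq:mu} with $\mu=\mu(s)$. We are free to decrease $s_0$, by intersecting the neighbourhood with a set $\{|\Pi(z)|<s_1\}$.

\subsection{End of the proof of Theorem~\ref{thm:main}}

Complex conjugation of $\psi$ corresponds to $(b,w)\mapsto(-b,\bar w)$. It preserves the zero set of $F$ and changes the sign of $\Pi$. Hence, for small $s$,
\begin{equation}
\label{eq:parity}
\mu(-s)=\mu(s),\qquad\psi_{-s}=\overline{\psi_s}.
\end{equation}
Thus $\mu$ and $\Re w$ are even in $s$, while $b$ and $\Im w$ are odd. Since $z'(0)=(0,i\varphi)$, we have $b(s)=\cO(s^3)$, and Taylor's formula gives a real-valued $u_2\in A^2$ such that, in $\Ws$,
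\begin{equation}
\label{eq:Taylor}
\Re\psi_s=S_0+s^2u_2+\cO(s^4),\qquad\Im\psi_s=s\varphi+\cO(s^3).
\end{equation}
In particular, $|\psi_s|^2-S_0^2=s^2(\varphi^2+2S_0u_2)+\cO(s^4)$ uniformly. We insert these expansions in~\eqref{eq:mu}, written as
\begin{equation}
\label{eq:rewritten}
L^-\psi_s=\big(\mu(s)-1\big)\,\partial_y^2\psi_s-\big(|\psi_s|^2-S_0^2\big)\psi_s.
\end{equation}
At order $s^2$, the real part reads $L^-u_2=-(\varphi^2+2S_0u_2)S_0$. This is~\eqref{eq:U}, so that $u_2=U$. We next multiply the imaginary part of~\eqref{eq:rewritten} by $\varphi$ and integrate by parts. The left-hand side disappears since $L^-\varphi=0$, and we are left with
$$
0=\big(1-\mu(s)\big)\frac s{\sqrt2}-\omega s^3+\cO(s^5).
$$
Therefore
\begin{equation}
\label{eq:mus}
\mu(s)=1-\sqrt2\,\omega s^2+\cO(s^4),
\end{equation}
and the width $d(s)=d_k\,\mu(s)^{-1/2}$ satisfies
\begin{equation}
\label{eq:d}
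\frac{d(s)-d_k}{d_k}=\frac{s^2}{\Lambda^2}+\cO(s^4),\qquad\Lambda:=\Big(\frac{\sqrt2}\omega\Big)^{1/2}.
\end{equation}
By Lemma~\ref{lem:omega}, $\Lambda$ is a universal positive number. For $s_0$ small, the smooth even function $s\mapsto d(s)$ is then a diffeomorphism from $(0,s_0)$ onto an interval $(d_k,d_k+\ell_k)$. Its inverse satisfies
$$
s(d)=\Lambda\sqrt{\frac{d-d_k}{d_k}}\,\big(1+\cO(d-d_k)\big).
$$
We set
$$
\Psi_{k,d}(x,y)=\psi_{s(d)}\Big(x,\frac{d_ky}d\Big).
$$
This is a smooth branch of solutions in $\cX\cap\Ws$, and $(ii)$ follows from~\eqref{eq:Taylor}.

We turn to $(i)$. If $r_k$ and $\ell_k$ are small enough, Lemma~\ref{lem:coord} shows that any solution as in $(i)$ corresponds to a zero of $F$ in the neighbourhood given by the Crandall-Rabinowitz theorem. After rescaling, it is therefore either $S_0$, or $\psi_s$ with $s\neq0$ and $d(s)=d$. The latter case forces $d>d_k$ and $s=\pm s(d)$. By~\eqref{eq:parity}, these two values give $\Psi_{k,d}$ and $\overline{\Psi_{k,d}}$. By $(ii)$, both functions lie in the ball of radius $r_k$ once $\ell_k$ has been decreased again.

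Statement $(iii)$ is derived from~\eqref{eq:Taylor} and~\eqref{eq:mus} in Subsection~\ref{sub:energy}, which completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

We apply Theorem~\ref{thm:main} for the indices $1$ and $k$ with the same $\sigma$. The even periodic extension of $\Psi_{1,d/k}$ is a solution on the strip of width $d$, and it has the expansion $(ii)$ of $\Psi_{k,d}$. By $(i)$, the two functions coincide for $d$ close to $d_k$. The same argument gives $\Psi_{1,d}(x,y)=\overline{\Psi_{1,d}(x,d-y)}$. Since a reflection reverses degrees, it remains to treat the case $k=1$.

The real part of $\Psi_{1,d}-S_0$ is odd in $x$ and of order $d-d_1$ in $W^{1,\infty}$, so it is bounded by $C(d-d_1)\min\{|x|,1\}$. Hence $\Re\Psi_{1,d}$ vanishes exactly on the line $x=0$, where its $x$-derivative is positive. On this line, a positive multiple of $\Im\Psi_{1,d}$ is $C^1$-close to $\cos(\pi y/d)$. It thus has a single zero, at which its $y$-derivative is negative. By symmetry this zero is $y=d/2$. The Jacobian is negative there, so the degree is $-1$. \qed

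\subsection{Outline of the paper}

Section~\ref{sec:coord} contains an elementary estimate on the line and the proof of Lemma~\ref{lem:coord}. Lemma~\ref{lem:linear} is proved in Section~\ref{sec:linear}. In Section~\ref{sec:second}, we prove Lemma~\ref{lem:omega} and expand the energy.

\numberwithin{equation}{section}
\section{Coordinates near the soliton}
\label{sec:coord}

\subsection{An estimate on the line}

Let $m>\sigma$, and let $g$ be continuous with $|g|_\sigma<\infty$. The only bounded solution of $-h''+m^2h=g$ is $h=\frac1{2m}e^{-m|\cdot|}*g$, and it inherits the parity of $g$. Since $\int_\R e^{-(m-\sigma)|t|}\,dt=2/(m-\sigma)$, both $m|h|_\sigma$ and $|h'|_\sigma$ are at most $|g|_\sigma/(m-\sigma)$. Using the equation to bound $h''$, we get
\begin{equation}
\label{eq:1D}
|h''|_\sigma+m|h'|_\sigma+m^2|h|_\sigma\leq\frac{4m}{m-\sigma}\,|g|_\sigma.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:coord}}

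Since $\nabla\psi$ decays exponentially, $\psi$ converges uniformly in $y$ to a constant $a+ib$ as $x\to+\infty$. By~\eqref{eq:sym}, it converges to $-a+ib$ as $x\to-\infty$. The energy is finite, so $a^2+b^2=1$. Moreover $|a+ib-1|\leq r$. For $r_0<1$, this gives $a=\sqrt{1-b^2}$ and $|b|\leq r$.

The function $w=\psi-P_b$ satisfies~\eqref{eq:sym} and tends to $0$ at both ends of the strip. Its first and second derivatives are bounded by $Cre^{-\sigma|x|}$, and so is $w$ itself, by integration from $\pm\infty$. In view of the Neumann conditions, two integrations by parts in $y$ show that its cosine coefficients satisfy $|w_n|_\sigma\leq Cr(1+n)^{-2}$. Hence $\|w\|_{A^0}\leq Cr$. As $N$ is smooth on $(-1,1)\times A^0$ and vanishes at the origin, $g=w-N(b,w)$ also satisfies $\|g\|_{A^0}\leq Cr$ for $r_0$ small.

Taking cosine coefficients in~\eqref{eq:mu}, we find
$$
-w_n''+m_n^2w_n=g_n,\qquad m_n=\big(1+\mu n^2\kappa^2\big)^{1/2}.
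$$
Here $m_n\geq1>\sigma$, and $m_n$ is comparable to $1+n$. Summing~\eqref{eq:1D} over $n$ gives $\|w\|_{A^2}\leq C\|g\|_{A^0}\leq Cr$. \qed

\section{Analysis of the linearized operator}
\label{sec:linear}

We prove Lemma~\ref{lem:linear} by computing first the index of $L$, and then its kernel.

\subsection{The operator $L$ is Fredholm of index zero}

Since $L^+=-\Delta+2-3\chi_0^2$, we have $L=T-K$, where
$$
T(b,u+iv)=(-\Delta u+2u)+i\big(-\Delta v-b\chi_0^2\big),\qquad K(b,u+iv)=\chi_0^2\,(3u+iv).
$$
The operator $K$ is compact from $\R\times A^2$ to $A^0$. Indeed, its restriction to the modes $n<M$ is compact by the Arzel\`a-Ascoli theorem, because $\chi_0^2$ tends to $0$ at infinity, and the remainder has norm $\cO(M^{-2})$.

It is therefore enough to check that $T$ is an isomorphism. We solve $T(b,u+iv)=f$ mode by mode. The equations for $u_n$, $n\geq0$, and for $v_n$, $n\geq1$, are of the form $-h''+m^2h=g$, with $m^2=n^2\kappa^2+2$ and $m=n\kappa$ respectively. In both cases $m\geq\kappa>\sigma$ and $m$ is comparable to $1+n$. These equations are thus uniquely solvable, and~\eqref{eq:1D} bounds their contribution to the $A^2$-norm by $C\|f\|_{A^0}$.

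The remaining equation is
$$
-v_0''=g+b\chi_0^2,
$$
where $g=\Im f_0$ is even. Since $v_0'$ must vanish at $\pm\infty$, we must take $b=-\int_\R g\big/\int_\R\chi_0^2$. With this choice,
$$
v_0'(x)=\int_x^{+\infty}\big(g+b\chi_0^2\big)=-\int_{-\infty}^x\big(g+b\chi_0^2\big)
$$
is odd and decays at rate $\sigma$. Being odd, it has a unique primitive $v_0$ which vanishes at both $\pm\infty$, and this primitive is even. We obtain $|b|+|v_0''|_\sigma+|v_0'|_\sigma+|v_0|_\sigma\leq C|g|_\sigma$. Hence $T$ is an isomorphism, and $L$ is Fredholm of index zero.

\subsection{End of the proof of Lemma~\ref{lem:linear}}

A real-valued $u\in A^2$ is odd in $x$, so that $\rho=u/S_0$ is of class $C^1$. Integrating the identity $|\nabla u|^2-\chi_0^2u^2=S_0^2|\nabla\rho|^2+\partial_x(S_0S_0'\rho^2)$ gives
\begin{equation}
\label{eq:positive}
\langle u\,L^-u\rangle=\big\langle S_0^2|\nabla\rho|^2\big\rangle\geq0.
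\end{equation}

Assume now that $L(b,u+iv)=0$. By~\eqref{eq:positive}, $0=\langle u\,L^+u\rangle\geq2\langle S_0^2u^2\rangle$, so that $u=0$. The function $V=b+v$ solves $\Delta V=-\chi_0^2V$ on $\R^2$. Consider its Darboux transform
$$
p=\partial_xV+\frac{S_0}{\sqrt2}\,V.
$$
In the sense of distributions,
$$
\Delta p=-\partial_x\big(\chi_0^2V\big)+\frac1{\sqrt2}\big(S_0''V+2S_0'\,\partial_xV-S_0\chi_0^2V\big)=0.
$$
The function $p$ is bounded on $\R^2$ and odd in $x$, so it vanishes by the Liouville theorem. This means that $V=\chi_0(x)q(y)$ for some even function $q$. In particular $b=\lim_{x\to\infty}V=0$. The equation $L^-V=0$ reduces to $q''+q/2=0$, so that $V$ is a multiple of $\varphi$. Conversely, $i\varphi$ belongs to $A^2$ because $1/\sqrt2=k\kappa$ and $\sigma<1/\sqrt2$. The kernel of $L$ is thus spanned by $(0,i\varphi)$.

Since the index is zero, the range has codimension one. It is contained in the hyperplane $\{\langle\varphi\Im f\rangle=0\}$, because $\langle\varphi\,L^-(b+v)\rangle=\langle(b+v)\,L^-\varphi\rangle=0$. Hence it is equal to this hyperplane. \qed

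\section{Second order terms}
\label{sec:second}

\subsection{Proof of Lemma~\ref{lem:omega}}

Set $H=\varphi^2+2S_0U$. Equation~\eqref{eq:U} reads $L^-U=-S_0H$, so that, by~\eqref{eq:positive},
$$
\omega=\big\langle H\,(H-2S_0U)\big\rangle=\langle H^2\rangle+2\langle U\,L^-U\rangle\geq\langle H^2\rangle.
$$
Since $H(0,0)=1$, the number $\omega$ is positive.

The right-hand side of~\eqref{eq:U} is $-\frac12S_0\chi_0^2\,(1+\cos(\sqrt2y))$. The operator $L^+$ acts on each mode separately and is injective on the real-valued elements of $A^2$. Therefore
$$
U(x,y)=U_0(x)+U_1(x)\cos(\sqrt2y).
$$
This function also belongs to the space $A^2$ associated with any other admissible pair $(k',\sigma')$ with $\sigma'\leq\sigma$. By uniqueness, $U$ depends neither on $k$ nor on $\sigma$. Finally, $H\varphi^2$ is $d_1$-periodic in $y$, so its average over $0<y<d_k=kd_1$ does not depend on $k$. \qed

\subsection{Expansion of the energy}
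\label{sub:energy}

Let
$$
e(s)=\Big\langle\frac12|\partial_x\psi_s|^2+\frac{\mu(s)}2|\partial_y\psi_s|^2+\frac14\big(1-|\psi_s|^2\big)^2\Big\rangle.
$$
On the strip of width $d$, we have $E(\Psi_{k,d})=d\cdot e(s(d))$ and $E(S_0)=d\cdot e(0)$. The function $\partial_s\psi_s$ is bounded, while $\nabla\psi_s$ decays exponentially and $\partial_y\psi_s$ vanishes on $\partial\Omega$. We may thus differentiate $e$ and integrate by parts without boundary terms. Since $\psi_s$ solves~\eqref{eq:mu}, only the derivative of $\mu$ contributes. By~\eqref{eq:Taylor}, \eqref{eq:mus} and $\langle(\partial_y\varphi)^2\rangle=1/\sqrt2$,
$$
e'(s)=\frac{\mu'(s)}2\big\langle|\partial_y\psi_s|^2\big\rangle=-\omega s^3+\cO(s^5).
$$
Hence $e(s)-e(0)=-\omega s^4/4+\cO(s^6)$, and~\eqref{eq:d} gives
$$
E(\Psi_{k,d})-E(S_0)=-\frac{\omega\Lambda^4}4\,\frac{(d-d_k)^2}{d_k}+\cO\big((d-d_k)^3\big).
$$
As $\omega\Lambda^2=\sqrt2$, this is statement $(iii)$ of Theorem~\ref{thm:main}. \qed

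\end{document}
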